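# Asymptotic Normality in Fisher Markets and Paced Auctions: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the central limit theorem of Liao and Kroer (2024a) for pacing multipliers and revenue in first-price pacing equilibrium (FPPE). The assumptions and conclusions are unchanged, including the influence function expansions. We guess the equilibrium of the sampled market to first order, round the guess to a grid, and check that it nearly balances the budgets. One algebraic identity then shows that the true multipliers are close to the guess, and the same identity gives the revenue. The proof needs no uniform convergence theorem, no argmin theorem, and no preliminary consistency result. The limit theorems for budget-split A/B tests and for linear Fisher markets (LFM) follow in a few lines.

## 1. Introduction

Advertising platforms enforce budgets by multiplying each advertiser's bids by a pacing multiplier. In equilibrium the multipliers depend on all the items, so the observed prices are dependent even when the items are i.i.d. Confidence intervals and A/B tests on such a platform therefore need a limit theorem for the equilibrium itself.

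Liao and Kroer (2024a, Section 4.2) prove such a theorem for FPPE, and their inference procedures for auctions rest on it. Two features make it difficult. The allocation jumps when two bids cross, and the multipliers of unpaced buyers lie on the boundary of the feasible set. Their proof applies the theory of constrained M-estimation of Shapiro (1989). It verifies the required stochastic equicontinuity through VC-subgraph and Donsker classes, and it uses a second equicontinuity argument for revenue.

In this paper we work directly with the equilibrium conditions.

### 1.1. Contributions

**An elementary proof of asymptotic normality for FPPE.** We prove the theorem of Liao and Kroer in full (Theorem 1). The whole proof is in Appendices A and B, and it has three parts.

1. An error bound: multipliers that nearly balance the budgets are near the equilibrium (Lemma 1).
2. A variance calculation, which expands the budget imbalance at one deterministic point (Lemma 2).
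3. A rounding step, which lets us use that expansion at a data-dependent guess.

The only tools from probability are Chebyshev's inequality, bounded convergence, and the i.i.d. central limit theorem. We never study the empirical process at the sample equilibrium, which is where the need for equicontinuity arises.

**Other limit theorems by the same argument.** We also recover a dimension-free error bound, the limit law with degenerate buyers, the A/B testing theorem, and the central limit theorems for LFM. The proof of Theorem 1 does not depend on these results.

### 1.2. Related Works

**Pacing equilibrium.** FPPE is due to Conitzer et al. (2022), and its continuum version to Gao and Kroer (2023). The statistical model and the statements of Theorems 1–3 are due to Liao and Kroer (2024a). Liao and Kroer (2024b) identify the limit law with degenerate buyers, again using Shapiro's theorem and equicontinuity. Our contribution is the proof.

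**Convex M-estimation.** The shortest route we know of in the literature is the convexity method of Haberman (1989), Pollard (1991), Niemiro (1992), and Hjort and Pollard (1993). Liao and Kroer use it for LFM, where there are no constraints. Brunel (2025) develops it under convex constraints; see also Geyer (1994) on constrained estimators. Applied to FPPE, this method has five steps:

1. expand the objective pointwise;
2. make the expansion uniform by the convexity lemma (Rockafellar 1970, Theorem 10.8);
3. pass from objectives to minimizers;
4. account for the active constraints;
5. expand the revenue at the random minimizer.

We keep the first step, in gradient form. Lemma 1 replaces the last three. The second is unnecessary, because we use the expansion only at grid points and never interpolate between them. This saving relies on the strong monotonicity of every sampled market, which general convex problems lack. Chen et al. (2026) obtain expansions with remainder rates for nonsmooth sample average approximation, using density conditions and uniform bounds on subgradient increments.

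**Error bounds and discretization.** Our ingredients are classical. The first inequality of Lemma 1 is a residual error bound for a strongly monotone problem (see Facchinei and Pang 2003). It reflects the strong convexity of the dual Eisenberg–Gale objective, which Liao and Kroer use for convergence rates. The rounding step is the discretization device of Le Cam (1960); see van der Vaart (1998, Section 5.7). We apply it to a comparison point and leave the estimator unchanged. The closest precedent in spirit is Ghosh (1971), who linearizes sample quantiles using monotonicity and pointwise expansions alone. The link between differentiability and the absence of ties goes back to Bertsekas (1973).

### 1.3. Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, and $A^\dagger$ for the Moore–Penrose inverse. Division of vectors is coordinatewise. Given i.i.d. draws $\gamma=(\theta^1,\dots,\theta^t)$ from $P$, let $Pg=\int g\,dP$ and $P_tg=t^{-1}\sum_\tau g(\theta^\tau)$. A sequence is $O_p(1)$ if it is bounded in probability, and $o_p(1)$ if it tends to zero in probability.

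## 2. First-Price Pacing Equilibrium and Linear Fisher Market

There are $n$ buyers with budgets $b_i>0$, and $\underline b=\min_i b_i$. Items form a probability space $(\Theta,P)$, and values are given by a measurable map $v:\Theta\to[0,\bar v]^n$. Under multipliers $\beta\in\mathbb R^n_+$, the price of item $\theta$ is

$$f(\theta,\beta)=\max_i\beta_iv_i(\theta).$$

**Definition 1 (First-price allocation).** A *first-price allocation at $\beta$* is a measurable $x:\Theta\to[0,1]^n$ such that:

- $\sum_i x_i(\theta)\le1$, with equality if $f(\theta,\beta)>0$;
- $x_i(\theta)>0$ only if $\beta_iv_i(\theta)=f(\theta,\beta)$.

Its *utility map* is $\mu=(x_1v_1,\dots,x_nv_n)^\top$.

Every utility map at $\beta$ satisfies $\|\mu\|\le\bar v$ and

$$\beta^\top\mu(\theta)=f(\theta,\beta),\qquad \beta'^{\top}\mu(\theta)\le f(\theta,\beta')\quad\text{for all }\beta'\in\mathbb R^n_+. \tag{1}$$

Below, $Q=P$ gives the *limit market*. The choice $Q=P_t$ gives the *finite market*, whose items are the $t$ draws, each with supply $1/t$. Their equilibrium quantities carry the superscripts $*$ and $\gamma$, respectively.

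### 2.1. First-Price Pacing Equilibrium (FPPE)

**Definition 2 (FPPE).** An FPPE consists of $\beta\in[0,1]^n$ and a first-price allocation at $\beta$ whose leftover budgets $\delta_i=b_i-Q[x_if(\cdot,\beta)]$ are nonnegative, with $\delta_i=0$ whenever $\beta_i<1$. Its revenue is $\mathsf{REV}=Qf(\cdot,\beta)$.

As in the source paper, we take it as part of the model that equilibria exist and have unique multipliers (Conitzer et al. 2022, Gao and Kroer 2023). The finite equilibrium conditions are closed and $(\beta,x)$ ranges over a compact set. Hence $\beta^\gamma$ is a continuous, and so measurable, function of the sampled values.

Call $(\beta,\delta)\in(0,1]^n\times\mathbb R^n_+$ a *complementary pair* if $\delta_i=0$ whenever $\beta_i<1$. Buyer $i$ pays $\beta_iQ\mu_i$, so $\beta_i=0$ is impossible in equilibrium. Separating the cases $\beta_i<1$ and $\beta_i=1$, we see that every FPPE gives a complementary pair with

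$$Q\mu+\delta=b/\beta. \tag{2}$$

Fix a limit equilibrium with utility map $\mu^*$, and put

$$p^*=f(\cdot,\beta^*),\qquad \bar\mu^*=P\mu^*,\qquad Z_t=\sqrt t\,(P_t-P)\mu^*.$$

Since $\mathbb E\|Z_t\|^2\le\bar v^2$, we have $Z_t=O_p(1)$. The paced and unpaced buyers are $I_<=\{i:\beta_i^*<1\}$ and $I_==\{i:\beta^*_i=1\}$.

### 2.2. Linear Fisher Markets (LFM)

Assume here that $Pv_i>0$ for all $i$. We use the standard form of the Fisher equilibrium conditions (Eisenberg and Gale 1959, Gao and Kroer 2023), in which each buyer spends her whole budget on the items with the best value per unit price.

**Definition 3 (LFM).** An LFM equilibrium consists of $\beta\in(0,\infty)^n$ and a first-price allocation at $\beta$ with $Q\mu=b/\beta$. The utilities are $u=Q\mu$, and the log Nash social welfare is $\mathsf{NSW}=\sum_ib_i\log u_i$.

We define $p^*$, $\mu^*$ and $Z_t$ as for FPPE.

### 2.3. Differentiability Assumption

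Let $\bar f(\beta)=Pf(\cdot,\beta)$ and $H(\beta)=\bar f(\beta)-\sum_ib_i\log\beta_i$.

**Assumption 1 (SMO).** The function $\bar f$ is $C^2$ near $\beta^*$.

We write $\mathcal H=\nabla^2H(\beta^*)$. Because $\bar f$ is convex, $\mathcal H\succeq\operatorname{diag}(b_i/(\beta_i^*)^2)\succ0$.

## 3. Statistical Results for FPPE

### 3.1. Basic Convergence Properties

The first result needs no smoothness.

**Proposition 1.** *For every $t$, $\ \mathbb E\|\beta^\gamma-\beta^*\|^2\le\bar v^2/(\underline b^2t)$.* Proof in Appendix C.1.

This removes the logarithms and the explicit dependence on $n$ from the rate of Liao and Kroer (2024a, Section 4.1). Dimension-free bounds of this kind are known for strongly convex stochastic programs (Liu and Tong 2024).

### 3.2. Asymptotics of FPPE

**Assumption 2 (SCS).** Every $i\in I_=$ has $\delta_i^*>0$.

Let $\mathcal P=\operatorname{diag}(\mathbf 1\{i\in I_<\})$ and $\mathcal H_B=\mathcal P\mathcal H\mathcal P$. Then $\mathcal H_B^\dagger$ is the inverse of the $I_<\times I_<$ block of $\mathcal H$, padded with zeros. The influence functions are

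$$D_\beta(\theta)=-\mathcal H_B^\dagger\big(\mu^*(\theta)-\bar\mu^*\big),\qquad D_{\mathsf{REV}}(\theta)=p^*(\theta)-\mathsf{REV}^*+(\bar\mu^*)^\top D_\beta(\theta).$$

**Theorem 1 (Asymptotic normality; Liao and Kroer 2024a).** *Under Assumptions 1 and 2,*

$$\sqrt t\,(\beta^\gamma-\beta^*)=\frac1{\sqrt t}\sum_{\tau=1}^tD_\beta(\theta^\tau)+o_p(1), \tag{3}$$

$$\sqrt t\,(\mathsf{REV}^\gamma-\mathsf{REV}^*)=\frac1{\sqrt t}\sum_{\tau=1}^tD_{\mathsf{REV}}(\theta^\tau)+o_p(1). \tag{4}$$

*The two left-hand sides therefore converge to centered normal laws, with covariance $\Sigma_\beta=\mathcal H_B^\dagger\operatorname{Cov}(\mu^*)\mathcal H_B^\dagger$ and variance $\sigma^2_{\mathsf{REV}}=PD_{\mathsf{REV}}^2$.* Proof in Appendix B.

The form of $D_\beta$ comes from (2). Sampling perturbs the buyers' utilities by $Z_t/\sqrt t$. Paced buyers restore balance by changing their multipliers, and unpaced buyers do so by changing their leftover budgets. Solving these linear equations gives the guess that we verify.

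Assumption 2 is used only to show that the guess is a complementary pair. Without it, a different guess works.

**Corollary 1 (Degenerate buyers).** *Under Assumption 1 alone, let $W_t$ minimize $Z_t^\top w+\frac12w^\top\mathcal Hw$ subject to $w_i\le0$ for $i\in I_=$ and $w_i=0$ whenever $\delta^*_i>0$. Then*

$$\sqrt t\,(\beta^\gamma-\beta^*)=W_t+o_p(1),\qquad\sqrt t\,(\mathsf{REV}^\gamma-\mathsf{REV}^*)=(\beta^*)^\top Z_t+(\bar\mu^*)^\top W_t+o_p(1).$$

Proof in Appendix C.2. This recovers the limit law of Liao and Kroer (2024b).

### 3.3. Application: A/B Testing in First-Price Auction Platforms

Let $v(1)$ and $v(0)$ be the values under treatment and control. Put $\pi_1=\pi\in(0,1)$ and $\pi_0=1-\pi$. Each of the $t$ items is sent independently to arm $w$ with probability $\pi_w$. If arm $w$ receives $t_w$ items, it runs with budgets $\pi_wb$ and supply $\pi_w/t_w$ per item.

The factor $\pi_w$ cancels from the equilibrium conditions, so arm $w$ is a finite FPPE with budgets $b$ and $t_w$ items. Let $\mathsf{REV}^\gamma(w)$ be its revenue in this normalization, that is, its average price. Set

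$$\hat\tau=\mathsf{REV}^\gamma(1)-\mathsf{REV}^\gamma(0),\qquad \tau_{\mathsf{REV}}=\mathsf{REV}^*(1)-\mathsf{REV}^*(0).$$

**Theorem 2 (Treatment effect on revenue).** *If Assumptions 1 and 2 hold in both limit markets, then*

$$\sqrt t\,(\hat\tau-\tau_{\mathsf{REV}})\xrightarrow{d}\mathcal N\Big(0,\ \frac{\sigma^2_{\mathsf{REV}}(1)}{\pi}+\frac{\sigma^2_{\mathsf{REV}}(0)}{1-\pi}\Big).$$

Proof in Appendix C.3.

## 4. Statistical Results for Linear Fisher Markets

After a rescaling of values, an LFM is an FPPE in which every buyer is paced. This gives the following result.

**Theorem 3 (Asymptotic normality for LFM).** *In an LFM, $\sqrt t\,(\mathsf{NSW}^\gamma-\mathsf{NSW}^*)\xrightarrow{d}\mathcal N(0,\operatorname{Var}p^*)$. Under Assumption 1, we also have*

$$\sqrt t\,(\beta^\gamma-\beta^*)=-\mathcal H^{-1}Z_t+o_p(1),\qquad \sqrt t\,(u^\gamma-u^*)=\operatorname{diag}\big(b_i/(\beta_i^*)^2\big)\mathcal H^{-1}Z_t+o_p(1),$$

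*where $Z_t\xrightarrow{d}\mathcal N(0,\operatorname{Cov}(\mu^*))$.* Proof in Appendix C.4.

## 5. Conclusion

We derived the central limit theorem for FPPE from an error bound and a pointwise variance calculation. The error bound holds for every sample, so it is enough to verify one convenient approximate equilibrium. The argument gives no rate for the remainders in (3) and (4). It also does not cover second-price pacing, where payments are not given by (1).

## References

Bertsekas DP (1973) Stochastic optimization problems with nondifferentiable cost functionals. *J. Optim. Theory Appl.* 12:218–231.

Brunel VE (2025) Asymptotics of constrained M-estimation under convexity. arXiv:2511.04612.

Chen X, Fu O, Tu J, Zhang Y (2026) Subgradient methods for nonsmooth sample average approximation. arXiv:2611.02534.

Conitzer V, Kroer C, Panigrahi D, Schrijvers O, Stier-Moses NE, Sodomka E, Wilkens CA (2022) Pacing equilibrium in first price auction markets. *Management Sci.* 68:8515–8535.

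Eisenberg E, Gale D (1959) Consensus of subjective probabilities: The pari-mutuel method. *Ann. Math. Statist.* 30:165–168.

Facchinei F, Pang JS (2003) *Finite-Dimensional Variational Inequalities and Complementarity Problems* (Springer).

Gao Y, Kroer C (2023) Infinite-dimensional Fisher markets and tractable fair division. *Oper. Res.* 71:688–707.

Geyer CJ (1994) On the asymptotics of constrained M-estimation. *Ann. Statist.* 22:1993–2010.

Ghosh JK (1971) A new proof of the Bahadur representation of quantiles and an application. *Ann. Math. Statist.* 42:1957–1961.

Haberman SJ (1989) Concavity and estimation. *Ann. Statist.* 17:1631–1661.

Hjort NL, Pollard D (1993) Asymptotics for minimisers of convex processes. Technical report, arXiv:1107.3806.

Le Cam L (1960) Locally asymptotically normal families of distributions. *Univ. California Publ. Statist.* 3:37–98.

Liao L, Kroer C (2024a) Statistical inference and A/B testing in Fisher markets and paced auctions. arXiv:2406.15522.

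Liao L, Kroer C (2024b) Bootstrapping Fisher market equilibrium and first-price pacing equilibrium. *ICML*, arXiv:2402.02303.

Liu H, Tong J (2024) Metric entropy-free sample complexity bounds for sample average approximation in convex stochastic programming. arXiv:2401.00664.

Niemiro W (1992) Asymptotics for M-estimators defined by convex minimization. *Ann. Statist.* 20:1514–1533.

Pollard D (1991) Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7:186–199.

Rockafellar RT (1970) *Convex Analysis* (Princeton University Press).

Shapiro A (1989) Asymptotic properties of statistical estimators in stochastic programming. *Ann. Statist.* 17:841–858.

van der Vaart AW (1998) *Asymptotic Statistics* (Cambridge University Press).

## Appendix A. Technical Lemmas for FPPE

The first lemma is deterministic, so the pair $(\beta,\delta)$ in it may depend on the sample.

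**Lemma 1 (Error bound).** *Let $(\beta,\delta)$ be a complementary pair, let $\mu$ be a utility map at $\beta$, and put $r=P_t\mu+\delta-b/\beta$. Then*

$$\|\beta^\gamma-\beta\|\le\|r\|/\underline b,\qquad 0\le\mathsf{REV}^\gamma-(\beta^\gamma)^\top P_t\mu\le\|r\|^2/\underline b.$$

*Proof.* Put $d=\beta-\beta^\gamma$. Subtract $P_t\mu^\gamma+\delta^\gamma-b/\beta^\gamma=0$ from the definition of $r$, and use $\mathsf{REV}^\gamma=(\beta^\gamma)^\top P_t\mu^\gamma$. This gives

$$d^\top r=\big[\mathsf{REV}^\gamma-(\beta^\gamma)^\top P_t\mu\big]+\beta^\top P_t(\mu-\mu^\gamma)+d^\top(\delta-\delta^\gamma)+\sum_i\frac{b_id_i^2}{\beta_i\beta_i^\gamma}. \tag{5}$$

The first two terms are nonnegative by (1). The third is nonnegative because $d_i>0$ forces $\delta_i^\gamma=0$, and $d_i<0$ forces $\delta_i=0$. The fourth is at least $\underline b\|d\|^2$.

Each term is therefore at most $\|d\|\|r\|$. Applied to the fourth term, this gives $\|d\|\le\|r\|/\underline b$. Applied to the first, it gives the revenue bound. ∎

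Let $m_\beta$ be the utility map at $\beta$ that gives each item to its lowest-numbered highest bidder.

**Lemma 2 (Expansion at a fixed point).** *Let Assumption 1 hold, fix $h\in\mathbb R^n$, and put $\beta=\beta^*+h/\sqrt t$. Then*

$$\rho_t(h):=\sqrt t\,\big(P_tm_\beta+\delta^*-b/\beta\big)-Z_t-\mathcal Hh=o_p(1).$$

*(Set $\rho_t(h)=0$ if $\beta$ has a nonpositive coordinate.)*

*Proof.* Let $\mu$ be any utility map at a point $\beta$ near $\beta^*$. By (1), the function $\beta'\mapsto\bar f(\beta')-\beta'^\top P\mu$ is minimized at $\beta$. Hence

$$P\mu=\nabla\bar f(\beta). \tag{6}$$

Apply (6) at $\beta^*$ to two tie-breaking rules, one in which buyer $i$ wins all her ties and one in which she loses them all. Comparing the $i$th coordinates shows that $v_i=0$ almost surely on the event that $i$ ties for the highest bid. Since all $\beta^*_i$ are positive, almost every item either has a unique highest bidder or has $v(\theta)=0$. In both cases $m_\beta(\theta)=\mu^*(\theta)$ once $\beta$ is close enough to $\beta^*$. By bounded convergence, $P\|m_\beta-\mu^*\|^2\to0$ as $\beta\to\beta^*$.

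By (6) and (2), $Pm_\beta-b/\beta=\nabla H(\beta)$ and $\delta^*=-\nabla H(\beta^*)$. So for large $t$,

$$\rho_t(h)=\sqrt t\,(P_t-P)(m_\beta-\mu^*)+\Big\{\sqrt t\,\big(\nabla H(\beta)-\nabla H(\beta^*)\big)-\mathcal Hh\Big\}.$$

The first term has second moment at most $P\|m_\beta-\mu^*\|^2\to0$. The second tends to zero by the definition of $\mathcal H$. ∎

## Appendix B. Proof of Theorem 1

**Step 1. The guess.** Put

$$U_t=\sqrt t\,(\beta^\gamma-\beta^*),\qquad W_t=-\mathcal H_B^\dagger Z_t,\qquad\Lambda_t=-(Z_t+\mathcal HW_t).$$

Claim (3) says that $U_t=W_t+o_p(1)$. Both $W_t$ and $\Lambda_t$ are $O_p(1)$. By the block form of $\mathcal H_B^\dagger$, the vector $W_t$ vanishes on $I_=$ and $\Lambda_t$ vanishes on $I_<$.

Fix $\varepsilon>0$. Obtain $h_t$ by rounding each coordinate of $W_t$ toward zero to a multiple of $\varepsilon$. Our guess is

$$\beta=\beta^*+h_t/\sqrt t,\qquad\delta=\delta^*+\Lambda_t/\sqrt t.$$

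For $i\in I_<$, we have $\delta_i=0$ and $\beta_i\to\beta_i^*\in(0,1)$ in probability. For $i\in I_=$, we have $\beta_i=1$ and $\delta_i\to\delta_i^*>0$ in probability. So $(\beta,\delta)$ is a complementary pair with probability tending to one.

**Step 2. Pacing multipliers.** On that event, apply Lemma 1 with $\mu=m_\beta$. The residual satisfies

$$\sqrt t\,r=Z_t+\mathcal Hh_t+\rho_t(h_t)+\Lambda_t=\mathcal H(h_t-W_t)+\rho_t(h_t).$$

Lemma 1 gives $\|U_t-h_t\|\le\sqrt t\,\|r\|/\underline b$. Since $\|h_t-W_t\|\le\varepsilon\sqrt n$,

$$\|U_t-W_t\|\le\big(1+\|\mathcal H\|/\underline b\big)\,\varepsilon\sqrt n+\|\rho_t(h_t)\|/\underline b. \tag{7}$$

Because $\|h_t\|\le\|W_t\|$, for all $\eta,K>0$ we have

$$\mathbb P\big(\|\rho_t(h_t)\|>\eta\big)\le\mathbb P\big(\|W_t\|>K\big)+\sum_{h\in\varepsilon\mathbb Z^n,\ \|h\|\le K}\mathbb P\big(\|\rho_t(h)\|>\eta\big).$$

The sum has a fixed finite number of terms, so it tends to zero by Lemma 2. Letting $t\to\infty$ and then $K\to\infty$ gives $\rho_t(h_t)=o_p(1)$. As $\varepsilon$ was arbitrary, (7) proves (3).

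**Step 3. Revenue.** Apply Lemma 1 to $(\beta^*,\delta^*)$ and $\mu^*$. By (2), the residual is $Z_t/\sqrt t$. Therefore

$$\mathsf{REV}^\gamma=(\beta^\gamma)^\top P_t\mu^*+O_p(1/t)=\Big(\beta^*+\frac{U_t}{\sqrt t}\Big)^{\!\top}\Big(\bar\mu^*+\frac{Z_t}{\sqrt t}\Big)+O_p(1/t).$$

By (1), $(\beta^*)^\top\bar\mu^*=\mathsf{REV}^*$ and $(\beta^*)^\top Z_t=\sqrt t\,(P_tp^*-\mathsf{REV}^*)$. Expanding the product and using (3),

$$\sqrt t\,(\mathsf{REV}^\gamma-\mathsf{REV}^*)=\sqrt t\,(P_tp^*-\mathsf{REV}^*)+(\bar\mu^*)^\top W_t+o_p(1),$$

which is (4). The functions $D_\beta$ and $D_{\mathsf{REV}}$ are bounded and centered, so the i.i.d. central limit theorem gives the normal limits. ∎

## Appendix C. Proofs of the Remaining Results

### C.1. Proof of Proposition 1

Lemma 1, applied to $(\beta^*,\delta^*)$ and $\mu^*$, gives $\|\beta^\gamma-\beta^*\|\le\|Z_t\|/(\underline b\sqrt t)$. Square and take expectations. ∎

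### C.2. Proof of Corollary 1

Repeat Appendix B with the new $W_t$. Comparing with $w=0$ and using $\mathcal H\succeq\underline bI$ gives $\|W_t\|\le2\|Z_t\|/\underline b$. So $W_t$ and $\Lambda_t=-(Z_t+\mathcal HW_t)$ are $O_p(1)$.

Optimality in coordinate $i$ gives $\Lambda_{t,i}=0$ for $i\in I_<$, and the constraints give $W_{t,i}=0$ if $\delta_i^*>0$. These buyers are handled as in Step 1.

For a buyer with $\beta_i^*=1$ and $\delta_i^*=0$, optimality gives $\Lambda_{t,i}\ge0$, with equality if $W_{t,i}<0$. Rounding toward zero ensures that $h_{t,i}\le0$, and that $h_{t,i}<0$ only if $W_{t,i}<0$. The guess is thus again complementary with probability tending to one. Steps 2 and 3 give the two expansions without change. ∎

### C.3. Proof of Theorem 2

Let $X_w=\sqrt{t_w}\,(\mathsf{REV}^\gamma(w)-\mathsf{REV}^*(w))$, with $X_w=0$ if $t_w=0$. Let $\phi_{w,k}$ be its characteristic function given $t_w=k$. Conditionally on the assignments, the two arms are independent i.i.d. samples. So $(X_1,X_0)$ has characteristic function

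$$(a_1,a_0)\mapsto\mathbb E\big[\phi_{1,t_1}(a_1)\,\phi_{0,t_0}(a_0)\big].$$

By Theorem 1, $\phi_{w,k}(a)\to\exp(-a^2\sigma^2_{\mathsf{REV}}(w)/2)$ as $k\to\infty$. Since $t_w/t\to\pi_w>0$ in probability, bounded convergence shows that $(X_1,X_0)$ converges to a pair of independent centered normals with these variances. Apply Slutsky's lemma to $\sqrt{t/t_1}\,X_1-\sqrt{t/t_0}\,X_0$. ∎

### C.4. Proof of Theorem 3

LFM multipliers are unique. Indeed, for two finite equilibria, identity (5) holds with $r=\delta=\delta^\gamma=0$, and it forces $d=0$.

Choose $M>\max_i\beta_i^*$. Then $\beta^*/M$ is a limit FPPE for the values $Mv$, and every buyer is paced in it. By Proposition 1, the finite FPPE multipliers $\hat\beta$ for $Mv$ converge in probability to $\beta^*/M$. With probability tending to one they are all below $1$, so all budgets are spent and $M\hat\beta=\beta^\gamma$. In particular, $\beta^\gamma\to\beta^*$ in probability.

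Under Assumption 1, the rescaled market has Hessian $M^2\mathcal H$ and utility map $M\mu^*$, and Assumption 2 is vacuous. Theorem 1 gives the expansion of $\beta^\gamma$. The delta method applied to $u=b/\beta$ gives that of $u^\gamma$.

For welfare, concavity of the logarithm gives

$$(\beta^\gamma)^\top(u^\gamma-u^*)\le\mathsf{NSW}^\gamma-\mathsf{NSW}^*\le(\beta^*)^\top(u^\gamma-u^*).$$

By (1), $(\beta^\gamma)^\top u^\gamma\ge(\beta^\gamma)^\top P_t\mu^*$ and $(\beta^*)^\top u^\gamma\le(\beta^*)^\top P_t\mu^*$. Since $u^*=P\mu^*$, it follows that

$$(\beta^\gamma)^\top Z_t\le\sqrt t\,(\mathsf{NSW}^\gamma-\mathsf{NSW}^*)\le(\beta^*)^\top Z_t.$$

The two bounds differ by $o_p(1)$. The upper bound equals $\sqrt t\,(P_t-P)p^*$, which converges in distribution to $\mathcal N(0,\operatorname{Var}p^*)$. ∎
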